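\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{const}[subsection]{Construction}
\newtheorem{examples}[subsection]{Examples}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{questions}[subsection]{Questions}
\numberwithin{equation}{subsection}

\newcommand{\pser}[1]{[\![#1]\!]}
\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\pf}{^{\mathrm{pf}}}
\newcommand{\sep}{^{\mathrm{sep}}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\un}{^{\mathrm{u}}}
\newcommand{\gc}{^{\mathrm{g}}}
\newcommand{\ff}{\mathbf{F}}
\newcommand{\qq}{\mathbf{Q}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
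\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Class field theory and the moduli of residual perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field whose residue field is an arbitrary field of characteristic $p$. We classify the abelian extensions of $K$ by isogenies of a group of units, as Serre and Hazewinkel did for perfect residue fields. The units are those of Borger's generic residual perfection $K\gc$, and the isogenies that occur are exactly those obeying one explicit reciprocity law. The proof goes through a non-abelian descent theorem, which says which Galois representations over $K\gc$ come from $K$ and determines the kernel of $G_{K\gc}\to G_K$. This answers questions raised by Borger in 2001.
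\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a complete discrete valuation ring with fraction field $K$ and residue field $k$ of characteristic $p>0$. When $k$ is perfect, the units of $A$ form a proalgebraic group over $k$, and by the work of Serre~\cite{Serre:CFT} and Hazewinkel~\cite{Haz} its isogenies classify the abelian extensions of $K$, up to unramified ones. When $k$ is imperfect, the usual course is to replace the units by a Milnor $K$-group whose degree grows with $[k:k^p]$. This course is closed when $[k:k^p]$ is infinite.

Borger~\cite{Borger} proposed another. He showed that the ways of making the residue field of $A$ perfect have a moduli space. Its generic point gives a complete discretely valued field $K\gc$ with perfect residue field $\kappa$, and the map $G_{K\gc}\to G_K$ is onto. He then asked~\cite[2.10]{Borger} how to understand descent from $K\gc$ to $K$, what the kernel of this map is like, and whether the class field theory of $K\gc$ leads to one for $K$. The difficulty is that $K\gc$ has far more extensions than $K$ does. What is missing is an existence theorem, which recognizes the ones that come from $K$. We prove such a theorem here, with no hypothesis on $k$.

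The idea is easiest to see geometrically. Think of $A$ as the germ of a variety along a divisor, and of its residual perfections as arcs transverse to the divisor. If a family of local systems on the arcs comes from the variety, then two arcs that cross near the divisor must see the same fibre at the crossing point. We show that this condition, for a single generic pair of crossing arcs, is also sufficient. In rank one it can be expressed through the value of an isogeny at a local equation of the crossing point.

Here is the pair of arcs. Fix a uniformizer $\pi$ and a lift $T\subset A$ of a $p$-basis of $k$. In $K\gc$ each $t\in T$ has a Teichm\"uller expansion $\sum_{j\geq0}[u_{t,j}]\pi^j$, and $\kappa$ is the perfection of the rational function field $k(u_{t,j}:j\geq1)$. Take new variables $s$ and $v_{t,j}$, put $l=\kappa(v_{t,j}:j\geq 0)\pf$, and let $F$ be the completed perfection of $l\lser{s}$. Let $a:\kappa\to F$ be the inclusion, and let $b:\kappa\to F$ be the embedding defined by the substitution
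\[
t\longmapsto \sum_{j\geq0}[u_{t,j}]\pi^j+(\pi-[s])\sum_{j\geq0}[v_{t,j}]\pi^j .
\]
For instance, if $A=\ff_p(x)\pser{\pi}$, then
\[
b(u_j)=u_j+v_{j-1}-sv_j \qquad (v_{-1}=0),
\]
and if $A$ is the completion of $\zz[x]_{(p)}$, then $b$ is given by the identity of Witt vectors
\[
\sum[b(u_j)]p^j=\sum[u_j]p^j+(p-[s])\sum[v_j]p^j .
\]

Let $\UU$ and $\KK^\times=\pi^{\zz}\times\UU$ be the unit group and the multiplicative group of $K\gc$, viewed as perfect group schemes over $\kappa$. By an \emph{isogeny} of such a group $\mathbf{G}$ we mean an element of
\[
X(\mathbf{G})=\varinjlim_n\Ext^1_\kappa(\mathbf{G},\tfrac1n\zz/\zz).
\]
Write $H^1(M)$ for the group of characters of finite order of the absolute Galois group of a field $M$. If we view $F$ as a $\kappa$-algebra through $a$, then $\pi-[s]$ is an $F$-point of $\UU$, and the fibre of an isogeny $\EE$ over it is a character $\EE_a(\pi-[s])\in H^1(F)$. The same goes for $b$. Let $\bar a,\bar b:\kappa\to l$ be the maps obtained by setting $s=0$, and put
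\begin{align*}
\Delta(\EE)&=\EE_b(\pi-[s])-\EE_a(\pi-[s])\ \in H^1(F),\\
\Delta_0(\EE)&=\EE_{\bar b}(\pi)-\EE_{\bar a}(\pi)\ \in H^1(l)\subset H^1(F).
\end{align*}

\begin{thm*}
Let $K$ be any complete discretely valued field of residue characteristic $p$. There are canonical isomorphisms
\begin{align*}
H^1(K)/H^1(k)&\cong\{\EE\in X(\UU):\ \Delta(\EE)\text{ is unramified}\},\\
H^1(K)&\cong\{\EE\in X(\KK^\times):\ \Delta(\EE)=\Delta_0(\EE)\}.
\end{align*}
A character has conductor at most $m$, in the sense of~\cite{Borger}, if and only if its isogeny splits over the $m$-th higher unit group.
\end{thm*}

The right-hand sides do not mention extensions of $K$. They involve only algebraic groups and a field of Laurent series in characteristic $p$, even when $K$ has characteristic zero. All abelian extensions are covered, including those with inseparable residue extension. The theorem is proved in section~\ref{sec-cft}, which also tests the condition on examples.

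Its source is a non-abelian statement. In section~\ref{sec-cross} we see that the two arcs meet in a perfectoid field with tilt $F$. This gives two homomorphisms $a_*,b_*:G_F\to G_{K\gc}$, and in section~\ref{sec-desc} we prove the following.

\begin{thm*}
A Galois representation $\rho$ over $K\gc$ comes from $K$ if and only if $\rho a_*\cong\rho b_*$. The kernel of $G_{K\gc}\to G_K$ is the absolute Galois group of the completion of $C^\flat(v_{t,j})$ for the Gauss norm, where $C^\flat$ is the tilt of a completed algebraic closure of $K$.
\end{thm*}

For higher local fields, class field theory is due to Kato~\cite{Kato:CFT} and Parshin~\cite{Parshin}. The closest general result we know is the duality of Kato and Suzuki~\cite{KS}, extended to finite Galois modules by Galet~\cite{Galet}. It is a sheaf-theoretic class field theory for residue fields with a finite $p$-basis, and it uses higher symbols and differential forms. Fesenko~\cite{Fesenko} constructed reciprocity maps from units for totally ramified $p$-extensions, and Kurihara~\cite{Kurihara} described the cyclic $p$-extensions of absolutely unramified fields for odd $p$. In equal characteristic, Artin--Schreier--Witt theory also describes the $p$-part of $H^1(K)$, so our theorem has most to say in mixed characteristic.

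Two of the ideas used here come from elsewhere. Recovering a covering from compatible coverings of curves is the method of Wiesend, developed in~\cite{KerzSchmidt,Drinfeld}. The principle that local class field theory is pullback along a point such as $\pi-[s]$ is due to Contou-Carr\`ere~\cite{CC} and Suzuki~\cite{Suzuki} in equal characteristic, and to Fargues~\cite{Fargues} for finite residue fields. Proposition~\ref{prop-recip} is the form of it that we need. Borger also asked how the class field theory of $K\gc$ compares with that of Kato and Parshin. We do not answer that question.

\section*{Conventions}

The symbols $A$, $K$, $k$, $\pi$ and $T$ keep their meanings throughout. The set $T$ may be infinite. The perfection of an $\ff_p$-algebra $S$ is $S\pf$.

Valuations on fields have rank one unless we say otherwise, and embeddings of valued fields are isometric. For a complete valued field $M$, we write $\OO_M$ for its valuation ring, $\widetilde M$ for its residue field, and $P_M\subset I_M\subset G_M$ for its wild inertia, inertia and absolute Galois groups. Characters take values in $\qq/\zz$, and we regard $H^1(\widetilde M)$ as the subgroup of unramified characters in $H^1(M)$.

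The tilt of a perfectoid field $M$ is $M^\flat$, and $x\mapsto x^\sharp$ is the multiplicative map $M^\flat\to M$. In characteristic $p$, a perfectoid field is its own tilt. Tilting identifies the finite extensions of $M$ with those of $M^\flat$ and preserves their residue fields~\cite[3.4, 3.7]{Scholze}. Hence it identifies the absolute Galois groups and the inertia groups.

\section{Crossings}
\label{sec-cross}

In this section we explain what it means for two residual perfections to cross, and we study the generic one through a given point.

\subsection{}
\label{sbsc-recall}
We begin with what we need from~\cite{Borger}. A \emph{residual perfection} of $A$ is a flat, $\pi$-adically complete $A$-algebra $B$ such that $B/\pi B$ is perfect. Each of its elements is uniquely of the form $\sum_{j\geq0}[x_j]\pi^j$, with coefficients $x_j\in B/\pi B$. Put
\[
Q=k[u_{t,j}:t\in T,\ j\geq1]\pf ,
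\]
and let $u_{t,0}\in k$ be the class of $t$. We make $B/\pi B$ a $Q$-algebra by sending $u_{t,j}$ to the $j$-th coefficient of $t$. This is an equivalence between residual perfections and perfect $Q$-algebras~\cite[1.4, 1.14]{Borger}.

An \emph{arc} over a perfect ring $S$ will mean a ring map $a:Q\to S$. We write $A_a$ for the corresponding residual perfection. We keep the name $a$ after composing with a map $S\to S'$, and write $A_a(S')$ when the ring must be shown. An arc is \emph{generic} if it extends to the fraction field $\kappa$ of $Q$.

The residual perfections corresponding to $Q$ and $\kappa$ are $A\un$ and $A\gc$, and $K\gc=A\gc[1/\pi]$. By~\cite[2.4]{Borger}, the maps
\begin{equation}
\label{eq-onto}
G_{K\gc}\to G_K\quad\text{and}\quad I_{K\gc}\to I_K
\end{equation}
are onto. In particular, $K\gc\otimes_KK\sep$ is a field.

\subsection{}
\label{sbsc-lift}
Let $A_0\subset A$ be the Cohen ring, or in equal characteristic the coefficient field, that contains $T$. Sending $z$ to $\pi$ gives $A=A_0\pser{z}/(\varepsilon)$. Here $\varepsilon=0$ in equal characteristic, and $\varepsilon=z^e+p\cdot(\text{unit})$ in mixed characteristic.

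Since $T$ lifts a $p$-basis, $A_0/p^n$ is formally \'etale over the polynomial ring on $T$ over its prime ring (compare~\cite[1.10]{Borger}). We use this in the following form.

\medskip
\noindent(L)\enspace\emph{Let $D$ be a ring, of characteristic $p$ if $K$ is, and let $J$ be an ideal containing $p$. Suppose given a map $A_0\to D/J$ and a lift to $D$ of the image of each $t\in T$. If $D$ is $J$-adically separated, there is at most one map $A_0\to D$ inducing these data. If $D$ is also complete, there is exactly one.}
\medskip

For a perfect ring $S$, put $\Lambda(S)=S$ in equal characteristic and $\Lambda(S)=W(S)$ in mixed characteristic. Put $\Sg(S)=\Lambda(S)\pser{z}$.

\begin{lemma}
\label{lemma-pres}
Let $\alpha:A_0\pser{z}\to\Sg(S)$ be a ring map with $\alpha(z)=z$. Then $B=\Sg(S)/\alpha(\varepsilon)$ is a residual perfection of $A$, and $B/\pi B=S$.
\end{lemma}

\begin{proof}
This is clear in equal characteristic. In mixed characteristic, $\alpha(\varepsilon)$ is $p$ times a unit modulo $z$. So $B/\pi B=S$, and $\alpha(\varepsilon)$ is a non-zero-divisor modulo every power of $z$. If $zf=\alpha(\varepsilon)f'$, then $z$ divides $f'$, and so $B$ is flat. Finally, the sequences
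\[
0\to\Sg(S)/z^n\xrightarrow{\alpha(\varepsilon)}\Sg(S)/z^n\to B/\pi^n\to0
\]
are exact, and their limit shows that $B$ is complete.
\end{proof}

Given an arc $a$ over $S$, property (L) gives a map $\tilde a:A_0\pser z\to\Sg(S)$ that fixes $z$, lifts $k\to S$, and sends $t$ to $\sum_j[a(u_{t,j})]z^j$. Comparing coefficients of $t$, we find $A_a=\Sg(S)/\tilde a(\varepsilon)$. We write $q_a:\Sg(S)\to A_a$ for the quotient map. It is the only ring map sending $z$ to $\pi$ and $[x]$ to $[x]$ for all $x\in S$.

If $S$ is complete with respect to a non-zero-divisor $s$, then $\Lambda(S)$ is complete for $(p,[s])$, and $\Sg(S)$ is complete for $(p,z,[s])$. In this case, substituting $[s]$ for $z$ identifies $\Sg(S)/(z-[s])$ with $\Lambda(S)$.

\begin{lemma}
\label{lemma-untilt}
Let $M$ be a complete perfect valued field of characteristic $p$, let $s\in M$ satisfy $0<|s|<1$, and let $a$ be an arc over $\OO_M$. Then $A_a/(\pi-[s])$ is the valuation ring of a perfectoid extension $M_a^\sharp$ of $K$ with tilt $M$, and $x^\sharp$ is the class of $[x]$. If $a$ is generic, then $M_a^\sharp$ is an extension of $K\gc$.
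\end{lemma}

\begin{proof}
In equal characteristic the ring is $\OO_M$. In mixed characteristic it is the quotient of $W(\OO_M)$ by an element $[s]^e+p\cdot(\text{unit})$. Such a quotient is the valuation ring of an untilt of $M$, with the stated sharp map~\cite[1.4.13]{Kedlaya}. It is an algebra over $A$, and over $A\gc$ if $a$ is generic. The image $s^\sharp$ of $\pi$ is a non-zero element of its maximal ideal.
\end{proof}

\subsection{}
Let $\Omega$ be a complete algebraically closed extension of $K$. We say that an arc $a$ over $\OO_{\Omega^\flat}$ \emph{passes through} $\Omega$ if there is a map of $A$-algebras
\[
\theta_a:A_a\to\OO_\Omega,\qquad [x]\mapsto x^\sharp .
\]
There is always a ring map $\theta:\Sg(\OO_{\Omega^\flat})\to\OO_\Omega$ with $z\mapsto\pi$ and $[x]\mapsto x^\sharp$. When $a$ passes through $\Omega$, we have $\theta_aq_a=\theta$.

\begin{lemma}
\label{lemma-through}
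Choose $s\in\Omega^\flat$ with $s^\sharp=\pi$.
\begin{enumerate}
\item If $a$ passes through $\Omega$, then $\theta_a$ is onto and its kernel is $(\pi-[s])$.
\item Some arc passes through $\Omega$.
\item Given a $K$-embedding $\iota:K\gc\to\Omega$, there is a generic arc $c$ through $\Omega$ such that $\theta_c$ restricts to $\iota$ on $A\gc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map kills $\pi-[s]$. It is onto because it is so modulo $\pi$. By~\ref{lemma-untilt}, $A_a/(\pi-[s])$ is a valuation ring of rank one, and so its only prime ideal not containing $\pi$ is zero.

(2) Lift each $t\in T\subset\OO_\Omega$ along $\theta$ to $\Lambda(\OO_{\Omega^\flat})$. The quotient of this ring by $(p,[s])$ is $\OO_\Omega/\pi$. So (L) gives a map $A_0\to\Lambda(\OO_{\Omega^\flat})$, and by uniqueness its composite with $\theta$ is the inclusion. Extend it to a map $\alpha$ as in~\ref{lemma-pres}. Then $\theta$ kills $\alpha(\varepsilon)$, and the resulting arc passes through $\Omega$.

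(3) Put $c(x)=(\iota[x^{1/p^n}])_{n\geq0}$ for $x\in\kappa$. This is a ring map $\kappa\to\OO_{\Omega^\flat}$ with $c(x)^\sharp=\iota[x]$. In mixed characteristic, $A_c=A\gc\otimes_{W(\kappa)}W(\OO_{\Omega^\flat})$, and we take $\theta_c=\iota\otimes\theta$. In equal characteristic, $A\gc=\kappa\pser{z}$ and $A_c=\Sg(\OO_\Omega)$, and we take $\theta_c=\theta$.
\end{proof}

\begin{const}
\label{const-cross}
\emph{Arcs that cross a given arc.}
Let $S$ be a perfect ring, complete with respect to a non-zero-divisor $s$. Suppose given an arc $a$ over $S$ and elements $v_{t,j}\in S$ for $t\in T$ and $j\geq0$. By (L), there is a unique map $\beta:A_0\pser z\to\Sg(S)$ that fixes $z$, is congruent to $\tilde a$ modulo $(p,z,[s])$, and satisfies
\[
\beta(t)=\tilde a(t)+(z-[s])\sum_j[v_{t,j}]z^j .
\]
Let $b$ be the arc with $A_b=\Sg(S)/\beta(\varepsilon)$. In $A_b$ we have
\begin{equation}
\label{eq-b}
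t=\sum_j[a(u_{t,j})]\pi^j+(\pi-[s])\sum_j[v_{t,j}]\pi^j .
\end{equation}
By the uniqueness in (L), the construction is functorial in $(S,s,a,v)$, and $\beta$ is congruent to $\tilde a$ modulo $z-[s]$. Hence
\begin{equation}
\label{eq-cross}
A_a/(\pi-[s])=A_b/(\pi-[s]),
\end{equation}
both as quotients of $\Lambda(S)$ and as $A$-algebras. This is what we mean by saying that $a$ and $b$ \emph{cross}.
\end{const}

\subsection{}
\label{sbsc-Omega}
Let $a$ pass through $\Omega$, and choose $s$ with $s^\sharp=\pi$. Let the $v_{t,j}$ be variables, and let $F_\Omega$ be the completion of $\Omega^\flat(v_{t,j})\pf$ for the Gauss norm. Let $b$ be the arc over $\OO_{F_\Omega}$ given by~\ref{const-cross}. By~\eqref{eq-cross}, the arcs $a$ and $b$ define the same untilt of $F_\Omega$. We call it $\Omega_v$. By~\ref{lemma-through}(1), it contains $\Omega$.

\begin{prop}
\label{prop-generic}
In this situation, the following hold.
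\begin{enumerate}
\item The arc $b$ is generic, and so it embeds $K\gc$ in $\Omega_v$.
\item For every complete extension $\Omega'$ of $\Omega$, every $K$-embedding $\iota:K\gc\to\Omega'$, and every $f\in K\gc\otimes_K\Omega$, we have $|f|_{\Omega'}\leq|f|_{\Omega_v}$.
\item The subfield of $\Omega_v$ generated by $K\gc$ and $\Omega$ is dense.
\end{enumerate}
Consequently $\Omega_v$, as a valued field containing $K\gc$ and $\Omega$, does not depend on $a$ or $s$.
\end{prop}

\begin{proof}
Let $R$ be the $s$-adic completion of $\OO_{\Omega^\flat}[v_{t,j}]\pf$. The arc $b$ is already defined over $R$. Put $D=A_b(R)/(\pi-[s])$. This ring is an algebra over $A\un$ through $b$, and over $\OO_\Omega$ through~\eqref{eq-cross}.

Let $\Omega'$ and $\iota$ be as in (2). Such pairs exist, because any two complete extensions of $K$ have a common complete extension. We may assume that $\Omega'$ is algebraically closed. Let $c$ be the arc through $\Omega'$ given by~\ref{lemma-through}(3). We first show that $c$ is a specialization of $b$.

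We have $\theta_cq_c\tilde a=\theta\tilde a$, and this is the structure map of $\OO_{\Omega'}$, because $a$ passes through $\Omega$. By~\ref{lemma-through}(1), there are therefore elements $w_{t,j}\in\OO_{\Omega'^\flat}$ such that
\[
t-q_c\tilde a(t)=(\pi-[s])\sum_j[w_{t,j}]\pi^j\quad\text{in }A_c .
\]
Let $h:R\to\OO_{\Omega'^\flat}$ be the $\OO_{\Omega^\flat}$-algebra map with $h(v_{t,j})=w_{t,j}$. The map $q_c\Sg(h)\beta$ and the structure map $A_0\pser z\to A_c$ agree on $T$, on $z$, and modulo $(\pi,[s])$. The ring $A_c$ is separated for this ideal, as one sees on coefficients. So the two maps are equal, by (L). Thus $q_c$ induces a map of $A$-algebras $A_{hb}\to A_c$ that is the identity modulo $\pi$, and so $hb=c$. Composing with $\theta_c$, we obtain a map of $\OO_\Omega$-algebras
\begin{equation}
\label{eq-spec}
D\to\OO_{\Omega'}
\end{equation}
that restricts to $\iota$ on $A\un$.

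(1) If $y\in Q$ is non-zero, then $h(b(y))=c(y)$ is a unit. So $b(y)$ has Gauss norm one, and it is a unit of $\OO_{F_\Omega}$.

(2) Modulo $\pi$, the map $D\to\OO_{\Omega_v}$ is the injection $R/s\to\OO_{F_\Omega}/s$. By induction on $n$, the preimage of $\pi^n\OO_{\Omega_v}$ is therefore $\pi^nD$. Let $f\in A\un\otimes_A\OO_\Omega$. Using~\eqref{eq-spec}, we see that $|f|_{\Omega_v}\leq|\pi|^n$ implies $|f|_{\Omega'}\leq|\pi|^n$. Applying this to the powers of $f$ gives the inequality for $f$. Now every element of $K\gc$ is a limit of elements $x/(\pi^n[y])$ with $x\in A\un$ and $y\in Q\setminus\{0\}$, and $[y]$ has absolute value one in both fields. The general case follows on clearing denominators.

(3) Let $F_0\subset F_\Omega$ be the perfect subfield generated by $\Omega^\flat$ and $b(\kappa)$. The element $\pi-[s]$ is a unit of $A_b(F_0)$. So~\eqref{eq-b}, read in $A_b(F_\Omega)$, shows that $\sum_j[v_{t,j}]\pi^j$ lies in $A_b(F_0)$. Hence all the $v_{t,j}$ lie in $F_0$, and $F_0$ is dense in $F_\Omega$.

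Let $M\subset\Omega_v$ be the closed subfield generated by $K\gc$ and $\Omega$. Consider the set of $x\in F_\Omega$ such that $(x^{1/p^n})^\sharp\in M$ for all $n$. It is a closed subfield, by the formula
\[
(x+y)^\sharp=\lim_n\bigl((x^{1/p^n})^\sharp+(y^{1/p^n})^\sharp\bigr)^{p^n}.
\]
It contains $\Omega^\flat$ and $b(\kappa)$, and so it is all of $F_\Omega$. Thus $\OO_M$ maps onto $\OO_{\Omega_v}/\pi$, and $M=\Omega_v$ by completeness.

Finally, two choices of $(a,s)$ induce the same seminorm on $K\gc\otimes_K\Omega$, by (2). By (3), this seminorm determines $\Omega_v$.
\end{proof}

\subsection{}
\label{sbsc-generic}
We can now make the definition in the introduction precise. Let $l=\kappa(v_{t,j})\pf$, and let $F$ be the completed perfection of $l\lser s$. It has the same absolute Galois group as $l\lser s$. Let $a:\kappa\to\OO_F$ be the inclusion, and let $b$ be the arc given by~\ref{const-cross}. We call $(a,b)$ the \emph{generic crossing}, and we write $F^\sharp$ for the field $F^\sharp_a=F^\sharp_b$.

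Let $\Omega^\flat$ be a completed algebraic closure of $\kappa\lser s$, and let $\Omega$ be its untilt along $a$. Then $a$ passes through $\Omega$, the field $F$ is a valued subfield of $F_\Omega$, and $b$ becomes the arc of~\ref{sbsc-Omega}. In particular $b$ is generic, by~\ref{prop-generic}(1). So we have two $K$-embeddings
\[
a^\sharp,\ b^\sharp:K\gc\to F^\sharp .
\]

\section{Descent}
\label{sec-desc}

Let $H$ be the kernel of $G_{K\gc}\to G_K$, and put $H_0=H\cap I_{K\gc}$. Since $K\gc\otimes_KK\sep$ is a field, we can extend $a^\sharp$ and $b^\sharp$ to separable closures in such a way that they agree on $K\sep$. Using $G_F=G_{F^\sharp}$, we obtain homomorphisms
\[
a_*,\ b_*:G_F\to G_{K\gc}.
\]
They have the same composite to $G_K$, and they send $I_F$ into $I_{K\gc}$.

\begin{thm}
\label{thm-descent}
We have
\[
b_*(\ker a_*)=H\quad\text{and}\quad b_*(P_F\cap\ker a_*)=H_0 .
\]
Hence, for any homomorphism $\rho$ from $G_{K\gc}$ to a group:
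\begin{enumerate}
\item $\rho$ factors through $G_K$ if and only if $\rho a_*$ and $\rho b_*$ are conjugate;
\item $\rho|_{I_{K\gc}}$ factors through $I_K$ if and only if the restrictions of $\rho a_*$ and $\rho b_*$ to $P_F$ are conjugate.
\end{enumerate}
\end{thm}

No cocycle condition appears in (1). The theorem also shows that $G_K$ is the quotient of $G_{K\gc}$ by the relations $a_*(\sigma)=b_*(\sigma)$. We prove it after identifying $H$.

\begin{lemma}
\label{lemma-Gauss}
Let $\Phi\subset\Phi'$ be complete algebraically closed valued fields. Let $M\subset M'$ be the completions, for the Gauss norm, of the rational function fields over $\Phi$ and $\Phi'$ in the same set of variables. Then $G_{M'}\to G_M$ and $I_{M'}\to I_M$ are onto.
\end{lemma}

\begin{proof}
By Krasner's lemma, every finite Galois extension of $M$ is contained in $L_0M$, where $M_0\subset M$ is the completed function field in finitely many of the variables and $L_0/M_0$ is finite Galois, say of degree $n$.

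The value group of $M_0$ is divisible, and its finite extensions have no defect, by the stability theorem of Grauert and Remmert~\cite[5.3.2 and 3.6.2]{BGR}. So $[\widetilde L_0:\widetilde M_0]=n$. The field $\widetilde M'$ is a regular extension of $\widetilde M_0$. Hence $\widetilde L_0\otimes_{\widetilde M_0}\widetilde M'$ is a field of degree $n$ over $\widetilde M'$, and it embeds in the residue field of $L_0M'$. It follows that $[L_0M':M']=n$ and that this tensor product is the whole residue field. Thus $L_0M'/M'$ has the same Galois group and inertia group as $L_0/M_0$. The same argument applies to $L_0M/M$.
\end{proof}

Let $C$ be the completion of $K\sep$. It is algebraically closed.

\begin{prop}
\label{prop-H}
The completion of $K\gc\otimes_KK\sep$ is a perfectoid field with tilt $F_C$. For every complete algebraically closed extension $\Omega$ of $K$, the map $G_{\Omega_v}\to G_{K\gc}$ has image $H$, and it maps $I_{\Omega_v}$ onto $H_0$.
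\end{prop}

\begin{proof}
By~\ref{lemma-through}(2), there is an arc through $C$. By~\ref{prop-generic}(3), the field $K\gc\otimes_KK\sep$ is dense in $C_v$. This proves the first statement, and it identifies $G_{C_v}$ with $H$ and $I_{C_v}$ with $H_0$.

Embed $C$ in $\Omega$. By the last assertion of~\ref{prop-generic}, we may compute $\Omega_v$ from the same arc and the same $s$ as $C_v$. Then the inclusion $C_v\subset\Omega_v$ tilts to the evident inclusion $F_C\subset F_\Omega$. Perfection and completion do not change the Galois group or the inertia group of a henselian field. So~\ref{lemma-Gauss} gives the second statement.
\end{proof}

\begin{proof}[Proof of~\ref{thm-descent}]
Since $a_*$ and $b_*$ agree in $G_K$, the left-hand sides are contained in the right-hand sides.

For the other inclusions, take $\Omega$ as in~\ref{sbsc-generic}, and let $j:G_{F_\Omega}\to G_F$ be induced by $F\subset F_\Omega$. The composite of $a^\sharp$ with $F^\sharp\subset\Omega_v$ factors through the algebraically closed field $\Omega$. So $a_*j$ is trivial. By~\ref{prop-H}, the map $b_*j$ has image $H$ and sends $I_{F_\Omega}$ onto $H_0$. The value group of $F_\Omega$ is divisible, so $I_{F_\Omega}$ is a pro-$p$ group, and $j$ sends it into $P_F$. This proves the two equalities.

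If $\rho a_*$ and $\rho b_*$ are conjugate, they have the same kernel, and so $\rho$ kills $b_*(\ker a_*)=H$. Conversely, if $\rho$ kills $H$, then $\rho a_*=\rho b_*$. This proves (1). The proof of (2) is the same, since $I_K=I_{K\gc}/H_0$ by~\eqref{eq-onto}.
\end{proof}

\begin{cor}
\label{cor-H}
Let $N$ be the kernel of $G_\kappa\to G_k$.
\begin{enumerate}
\item $H$ is the absolute Galois group of the completion of $C^\flat(v_{t,j})$ for the Gauss norm. Its subgroup $H_0$ is a free pro-$p$ group, and $H/H_0=N$.
\item The map $G_\kappa\to G_k$ has a section.
\item The map $G_{K\gc}\to G_K$ has a section if $K$ has characteristic $p$. It has none if $K$ has characteristic zero and $[k:k^p]\geq p^2$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The first statement follows from~\ref{prop-H}. It shows that $H$ has $p$-cohomological dimension at most one. We saw above that $H_0$ is pro-$p$, and so it is free. The map $H\to N$ has kernel $H_0$, and it is onto because $I_{K\gc}\to I_K$ is onto.

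(2) Let $\Gamma$ be a totally ordered $\qq$-vector space with a basis indexed by the $u_{t,j}$, $j\geq1$. Sending these variables to the corresponding monomials embeds $\kappa$ in the field of Hahn series $k\pf\lser{\Gamma}$. That field is henselian and defectless with divisible value group, so its absolute Galois group is $G_k$.

(3) Let $G'\subset G_{K\gc}$ be the preimage of the image of a section as in (2). Then $G'\to G_K$ is onto, with the pro-$p$ kernel $H_0$. In characteristic $p$ we have $\mathrm{cd}_p\,G_K\leq1$, so this map splits~\cite[I.3.4]{Serre:CG}. In characteristic zero we have $\mathrm{cd}_p\,G_{K\gc}\leq2$ by~\cite[II.4.3]{Serre:CG}. On the other hand, $\mathrm{cd}_p\,G_K\geq3$ when $[k:k^p]\geq p^2$, by Kato~\cite{Kato:coh}. So $G_K$ is not a closed subgroup of $G_{K\gc}$.
\end{proof}

\section{Class field theory}
\label{sec-cft}

We now translate~\ref{thm-descent}, for characters, into a condition on isogenies.

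\subsection{}
For a perfect $\kappa$-algebra $S$, let $A(S)$ be the corresponding residual perfection, and put $K(S)=A(S)[1/\pi]$. The functor $S\mapsto A(S)^\times$ is represented by a perfect group scheme $\UU$ over $\kappa$. It is the limit of the perfect algebraic groups $\UU/\UU^m$, where $\UU^0=\UU$ and $\UU^m(S)=1+\pi^mA(S)$ for $m\geq1$. Put $\KK^\times=\pi^\zz\times\UU$.

If $S$ is a domain, a look at leading coefficients shows that $K(S)^\times=\pi^\zz\times A(S)^\times$. We write $\nu:K(S)^\times\to\zz$ for the exponent of $\pi$. It is compatible with all maps between such domains.

Let $\chi\in H^1(K\gc)$ have order $n$. Let $L/K\gc$ be the cyclic extension it cuts out, and let $g\in\Gal(L/K\gc)$ be the element with $\chi(g)=1/n$. Put $L(S)=L\otimes_{K\gc}K(S)$. The ring $\OO_L\otimes_{A\gc}A(S)$ is a residual perfection of $\OO_L$, with reduction $\widetilde L\otimes_\kappa S$. If $S$ contains an algebraic closure $\bar\kappa$ of $\kappa$, it is therefore a product of $f=[\widetilde L:\kappa]$ residual perfections of $\OO_L$, each with reduction $S$.

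\begin{lemma}
\label{lemma-exact}
Let the $\kappa$-algebra $S$ be an algebraically closed field, or a valuation ring of such a field. Then the sequence
\[
1\to K(S)^\times\to L(S)^\times\xrightarrow{\ \eta\mapsto g\eta/\eta\ }L(S)^\times\xrightarrow{\ \mathrm N\ }K(S)^\times\to1
\]
is exact.
\end{lemma}

\begin{proof}
For a field, this is Hilbert's theorem 90 together with the vanishing of the Brauer group of $K(S)$~\cite[X \S7]{Serre:CL}.

Now let $S$ be a valuation ring. It contains $\bar\kappa$. Call the complex $\mathcal C(S)$, and let $\mathcal C_0(S)$ be the subcomplex formed by the units of $A(S)$ and of $\OO_L\otimes A(S)$. The quotient is a complex $\zz\to\zz^f\to\zz^f\to\zz$ with finite cohomology, and it is the same for $S$ as for $\bar\kappa$. So it is enough to show that $\mathcal C_0(\bar\kappa)\to\mathcal C_0(S)$ is a quasi-isomorphism.

The complex $\mathcal C_0$ consists of proalgebraic groups over $\bar\kappa$ in the sense of~\cite{Serre:GP}, each a countable inverse limit. Its cohomology groups are finite, because $\mathcal C(\bar\kappa)$ is exact. So they have the same points in $\bar\kappa$ as in $S$.

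It remains to note that taking $S$-points is exact on such groups. A surjection of perfect algebraic groups is the perfection of a smooth surjection, and so it is onto on points in the strictly henselian perfect ring $S$. Exactness passes to countable inverse limits, because the descending chain condition on closed subgroups gives the Mittag-Leffler condition.
\end{proof}

\subsection{}
\label{sbsc-SH}
Let $\LL^\times$ be the perfect group scheme over $\kappa$ whose points in a domain $S\supset\bar\kappa$ are $L(S)^\times$. By~\ref{lemma-exact}, the norm makes it an extension of $\KK^\times$ by $\LL^\times/\KK^\times$. Pushing out along $\eta\mapsto\nu(\mathrm N\eta)/n$ gives an isogeny
\[
\EE^\chi\in X(\KK^\times).
\]

We attach to a torsor with a geometric point $x$ the character $\sigma\mapsto x-\sigma x$. Then the fibres of $\EE^\chi$ are computed as follows. Let $c:\kappa\to M$ be a map to a perfect field, and let $\varphi\in K(M)^\times$ and $\sigma\in G_M$. Let $\Phi\supset M$ be an algebraically closed field to which $\sigma$ has been extended. Choose $\xi,\eta\in L(\Phi)^\times$ such that $\mathrm N\xi=\varphi$ and $\xi/\sigma\xi=g\eta/\eta$. Then
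\begin{equation}
\label{eq-symbol}
\EE^\chi_c(\varphi)(\sigma)=\nu(\mathrm N\eta)/n\ \in\qq/\zz .
\end{equation}
Up to sign, this character is the residue of the cyclic algebra $(\chi,\varphi)$.

If $L/K\gc$ is totally ramified, the restriction of $\EE^\chi$ to $\UU$ is the norm isogeny of Serre and Hazewinkel. If $\chi$ is unramified, then $\EE^\chi$ splits over $\UU$ and its fibre at $\pi$ is $\chi$. We use their theorem~\cite{Serre:CFT,Haz} in the following form (see~\cite[Thm.~1.1]{SY} for the version with $\KK^\times$).

\medskip
\noindent(SH)\enspace\emph{The map $\chi\mapsto\EE^\chi$ gives isomorphisms
\[
H^1(K\gc)\cong X(\KK^\times)\quad\text{and}\quad H^1(K\gc)/H^1(\kappa)\cong X(\UU).
\]
The Artin conductor of $\chi$ is at most $m$ if and only if $\EE^\chi$ splits over $\UU^m$.}
\medskip

The next result reads the character $\chi$ off its isogeny. As $s$ specializes to zero, the unit $\pi-[s]$ specializes to the uniformizer $\pi$. The fibre of the isogeny then jumps by the value of $\chi$ at the zero of $\pi-[s]$.

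\begin{prop}
\label{prop-recip}
Let $M$ and $s$ be as in~\ref{lemma-untilt}. Let $c:\kappa\to\OO_M$ be a generic arc, with reduction $\bar c:\kappa\to\widetilde M$. Let $c^*\chi\in H^1(M)$ be the pullback of $\chi$ along $G_M=G_{M_c^\sharp}\to G_{K\gc}$. Then
\[
c^*\chi=\EE^\chi_{\bar c}(\pi)-\EE^\chi_c(\pi-[s]).
\]
\end{prop}

\begin{proof}
Let $\Phi$ be a completed algebraic closure of $M$, and put $S=\OO_\Phi$ and $\varphi=\pi-[s]$. By~\ref{lemma-untilt}, the quotient $K(S)/\varphi$ is the field $\Phi^\sharp=\Phi^\sharp_c$. This is a completed algebraic closure of $M_c^\sharp$, and the action of $G_M$ on it gives the identification $G_M=G_{M_c^\sharp}$. We have
\[
L(S)/\varphi=L\otimes_{K\gc}\Phi^\sharp=\prod_\iota\Phi^\sharp,
\]
where $\iota$ runs over the $K\gc$-embeddings $L\to\Phi^\sharp$. Let $\p_\iota\subset L(S)$ be the kernel of the projection to the factor $\iota$. These ideals are comaximal, and their product is $(\varphi)$. For $\sigma\in G_M$ we have
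\begin{equation}
\label{eq-action}
\sigma\p_\iota=\p_{\sigma\iota}\quad\text{and}\quad g^{-1}\p_\iota=\p_{\iota g}.
\end{equation}

Fix $\iota$. We claim that $\p_\iota$ has a generator of norm $\varphi$. The map $\OO_L\otimes A(S)\to\OO_{\Phi^\sharp}$ defined by $\iota$ factors through one of the $f$ factors of its source. That factor is an arc of $\OO_L$ passing through $\Phi^\sharp$. By~\ref{lemma-through}(1), applied to $\OO_L$ in place of $A$, the kernel is principal. So $\p_\iota$ is principal, say $\p_\iota=(\xi)$. The element $\mathrm N\xi$ generates the product of the conjugates of $\p_\iota$, which is $(\varphi)$. As $\varphi$ is a non-zero-divisor, $\mathrm N\xi/\varphi$ is a unit fixed by $g$, and so it lies in $K(S)^\times$. By~\ref{lemma-exact}, we can change $\xi$ by a unit so that $\mathrm N\xi=\varphi$. This proves the claim.

Let $\sigma\in G_M$, and write $(c^*\chi)(\sigma)=m/n$ with $m\geq0$. This means that $\sigma\iota=\iota g^m$. By~\eqref{eq-action}, the elements $\sigma\xi$ and $g^{-m}\xi$ generate the same ideal. Their ratio is therefore a unit of $L(S)$, and it has norm one. By~\ref{lemma-exact}, there is an element $\eta_0\in L(S)^\times$ such that $g^{-m}\xi/\sigma\xi=g\eta_0/\eta_0$. Put
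\[
\eta=\eta_0\prod_{i=1}^m g^{-i}\xi\ \in L(S).
\]
Then
\[
\xi/\sigma\xi=g\eta/\eta\quad\text{and}\quad \mathrm N\eta=\varphi^m\,\mathrm N\eta_0\qquad\text{in }L(S)[1/\varphi].
\]
This ring maps to both $L(\Phi)$ and $L(\widetilde\Phi)$. So we can use $\xi$ and $\eta$ to evaluate~\eqref{eq-symbol} over both $M$ and $\widetilde M$. The element $\mathrm N\eta_0$ is a unit of $K(S)$, and hence it has the same valuation $r$ in the two places. The element $\varphi$ has valuation $0$ over $\Phi$, and it becomes $\pi$ over $\widetilde\Phi$. Therefore
\[
\EE^\chi_{\bar c}(\pi)(\sigma)-\EE^\chi_c(\varphi)(\sigma)=\frac{r+m}{n}-\frac rn=\frac mn .\qedhere
\]
\end{proof}

\subsection{}
Return to the generic crossing $(a,b)$ of~\ref{sbsc-generic}. As in the introduction, define homomorphisms
\begin{align*}
\Delta&:X(\UU)\to H^1(F),&\Delta(\EE)&=\EE_b(\pi-[s])-\EE_a(\pi-[s]),\\
\Delta_0&:X(\KK^\times)\to H^1(l),&\Delta_0(\EE)&=\EE_{\bar b}(\pi)-\EE_{\bar a}(\pi).
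\end{align*}
We apply $\Delta$ to isogenies of $\KK^\times$ by restricting them to $\UU$. For $\chi\in H^1(K)$, we write $\EE^\chi$ for the isogeny attached to the pullback of $\chi$ to $K\gc$. The next theorem contains the first theorem of the introduction.

\begin{thm}
\label{thm-cft}
Let $K$ be any complete discretely valued field of residue characteristic $p$.
\begin{enumerate}
\item The map $\chi\mapsto\EE^\chi$ gives an exact sequence
\[
0\to H^1(K)\to X(\KK^\times)\xrightarrow{\ \Delta-\Delta_0\ }H^1(F).
\]
\item It induces an injection $H^1(K)/H^1(k)\to X(\UU)$. For $\EE\in X(\UU)$, the following are equivalent:
\begin{enumerate}
\item $\EE$ is in the image;
\item $\Delta(\EE)$ is unramified;
\item $\Delta(\EE)$ is tamely ramified.
\end{enumerate}
\item A character $\chi\in H^1(K)$ has conductor at most $m$, in the sense of~\cite[3.1]{Borger}, if and only if $\EE^\chi$ splits over $\UU^m$.
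\end{enumerate}
\end{thm}

\begin{proof}
Both injectivity statements follow from~\eqref{eq-onto} and (SH). Applying~\ref{prop-recip} to $a$ and to $b$ and subtracting, we find
\begin{equation}
\label{eq-main}
\Delta(\EE^\chi)-\Delta_0(\EE^\chi)=\chi a_*-\chi b_*\qquad\text{for all }\chi\in H^1(K\gc).
\end{equation}

(1) By (SH), every isogeny of $\KK^\times$ is $\EE^\chi$ for some $\chi\in H^1(K\gc)$. By~\ref{thm-descent}(1), the right side of~\eqref{eq-main} vanishes if and only if $\chi$ comes from $K$.

(2) The character $\Delta_0(\EE^\chi)$ is unramified, so (a) implies (b) by (1). Clearly (b) implies (c). Assume (c), and use (SH) to write $\EE$ as the restriction of $\EE^\chi$ for some $\chi\in H^1(K\gc)$. By~\eqref{eq-main}, the characters $\chi a_*$ and $\chi b_*$ agree on $P_F$. So $\chi$ vanishes on $H_0$, by~\ref{thm-descent}(2).

By~\ref{cor-H}(1), the restriction $\chi|_H$ is then a character of $N$. It is invariant under conjugation by $G_\kappa$, because $\chi$ is defined on all of $G_{K\gc}$. By~\ref{cor-H}(2) we have $G_\kappa=N\rtimes G_k$, and so $\chi|_H$ extends to a character $\chi_0$ of $G_\kappa$. Now $\chi-\chi_0$ vanishes on $H$, and hence it comes from $K$. As $\chi_0$ is unramified, the isogeny of $\UU$ attached to $\chi-\chi_0$ is still $\EE$. This proves (a).

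(3) The conductor of $\chi$ is by definition the Artin conductor of its pullback to $K\gc$. So this is the last part of (SH).
\end{proof}

Let $\pi_1(\KK^\times)$ and $\pi_1(\UU)$ be the Pontryagin duals of $X(\KK^\times)$ and $X(\UU)$. Dualizing~\ref{thm-cft} gives the reciprocity isomorphism.

\begin{cor}
The duals of $\Delta-\Delta_0$ and $\Delta$ give exact sequences
\begin{gather*}
G_F\ab\to\pi_1(\KK^\times)\to G_K\ab\to0,\\
P_F\ab\to\pi_1(\UU)\to G_K\ab\to G_k\ab\to0 .
\end{gather*}
\end{cor}

\begin{examples}
Let $p$ be odd. We identify the $p$-torsion of $H^1(F)$ with $F/\{y^p-y\}$ by Artin--Schreier theory, ignoring a universal sign.

(1) Let $A=\ff_p(x)\pser\pi$, so that $K\gc=\kappa\lser\pi$ and $x=\sum u_j\pi^j$. Let $\chi$ be the character of $h=\sum_jh_j\pi^{-j}$. By Schmid's formula~\cite[XIV \S5]{Serre:CL}, the fibre of $\EE^\chi$ at $\varphi$ is $\Res(h\,d\varphi/\varphi)$. So
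\[
\Delta(\EE^\chi)=\sum_{j\geq1}\frac{h_j-b(h_j)}{s^j},\qquad \Delta_0(\EE^\chi)=\bar b(h_0)-h_0 .
\]
For $h=u_0/\pi^2$ we get $\Delta=v_0/s$, which is ramified. For $h=u_0/\pi^2+u_1/\pi$ the poles cancel, and $\Delta=v_1$ is unramified, while $\Delta_0=0$. Adding the constant $u_2$ to $h$ makes $\Delta_0=v_1$, and the result is the character of $x/\pi^2\in K$.

(2) Let $A$ have mixed characteristic and uniformizer $p$, with $k$ arbitrary. The map
\[
w:\sum[\varphi_j]p^j\mapsto\varphi_1/\varphi_0
\]
is a homomorphism from $\UU$ to the additive group, and $w(p-[s])=-1/s$. For $\gamma\in\kappa$, consider the isogeny $y^p-y=\gamma w$. It has
\[
\Delta=(\gamma-b(\gamma))/s .
\]
If $\gamma\in k$, then $b(\gamma)\equiv\gamma\bmod s$ by~\ref{const-cross}, and so $\Delta$ is unramified. Thus every non-zero $\gamma\in k$ gives a wildly ramified character of $G_K$ of conductor two. (Compare~\cite{Kurihara}.) If instead $\gamma=u_{t,0}^{1/p}$, then $\Delta=v_{t,0}^{1/p}s^{1/p-1}$. This is equivalent to $v_{t,0}s^{1-p}$, which is ramified. So that isogeny does not come from $K$.
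\end{examples}

\begin{rmk}
The map $\chi\mapsto\EE^\chi$ does not depend on $T$ or $\pi$. So, by~\ref{thm-cft}, neither do the conditions that $\Delta(\EE)$ be unramified or equal to $\Delta_0(\EE)$. When $k$ is perfect, $T$ is empty, $a=b$, and the conditions are vacuous. The theorem then reduces to that of Serre and Hazewinkel.
\end{rmk}

\begin{questions}
When $[k:k^p]=p^d$ is finite, $H^1(K)$ is described both by~\ref{thm-cft} and by the duality of~\cite{KS}. Is there a direct passage from the reciprocity condition to the Milnor group $K_{d+1}(K)$? In another direction, a Brauer class over $K$ has a residue in $H^1(\kappa)$ after pullback to $K\gc$. Which characters of $G_\kappa$ arise in this way?
\end{questions}

\end{document}
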